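# Mutual information between reflected and transmitted speckle images to all orders in the correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mutual information between the speckle images reflected and transmitted by a disordered medium without assuming that they are weakly correlated. For any reciprocal network of chaotic scatterers, in the limit of many channels per link, we prove that it equals a determinant of the pairwise intensity correlators, which sums correlation loops of all orders. For a slab-shaped network the information per pixel increases strictly with the pixel density, so the optimal pixel spacing predicted earlier for large arrays does not exist. When nearly all the reflected flux is collected, $N$ pixels enhance the single-pixel information by a factor of order $NgL/\ell$, instead of $Ng$. Here $g$ is the Thouless number, $L$ the thickness and $\ell$ the mean free path. The information then approaches a universal value, about 0.17 bit per area $L^2$ in three dimensions.

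---

The speckle patterns on the two faces of an opaque slab are statistically dependent. Their intensity correlation $C^{RT}$ is negative and extends over a distance of order $L$ [1]. It has been measured [2] and used to image objects hidden behind a scattering layer [3]. The natural measure of what such schemes can draw on is the mutual information (MI) $\mathcal I$ between the reflected image $\mathbf x$ and the transmitted image $\mathbf y$, each a vector of $N$ intensities normalized to unit mean.

Fayard, Goetschy, Pierrat and Carminati [4] evaluated this quantity to lowest order in $C^{RT}_{ij}=\langle\delta x_i\delta y_j\rangle$. With $C^{TR}$ the transpose of $C^{RT}$, their trace formula reads

$$
\mathcal I\simeq\frac{1}{2\ln2}\mathrm{Tr}\big[C^{RT}\bar C^{TT}C^{TR}\bar C^{RR}\big].\tag{1}
$$

The matrices $\bar C$ depend on the full distribution of each image, and were expanded to first order in the correlations within that image. For a large array of spacing $a$ in dimension $d$, this gave

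$$
\frac{\mathcal I}{N\mathcal I_1}\propto c_{RT}\,u-c_{TT}\frac{u^2}{g},\qquad u=(L/a)^{d-1},\tag{2}
$$

where $\mathcal I_1=C^{RT}(0)^2/2\ln2$ is the single-pair value and $c_{RT},c_{TT}$ are constants. They concluded that an optimal spacing exists, at which $\mathcal I\sim Ng\,\mathcal I_1$. Later information-theoretic studies treat a different quantity, the MI between input and output [5,6]. To our knowledge, Eqs. (1) and (2) remain the best available results on the reflection–transmission problem.

The maximum of Eq. (2) lies where its two terms are comparable, which is where the expansion loses control. In this Letter we remove both expansions, in a wave model that is exactly unitary and reciprocal. Proofs are given in the Supplementary Information (SI).

We represent the medium by a finite connected network of chaotic scatterers, a standard discretization of diffusive wave transport [7]. Each node $v$ has several ports. Port $e$ carries $n_e=nw_e$ channels, with $w_e>0$ fixed, and $n_v=nw_v$ is the total at the node. A port is either one end of a link to another node or a lead to the outside. The scattering matrices $U_v$ of the nodes are independent and drawn from the circular orthogonal ensemble (COE).

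At least one lead is lit by a fixed coherent wave, whose flux does not depend on $n$. The other leads are dark. Two disjoint sets of dark leads form the two cameras, with one pixel per channel. Let $\Gamma_R=\langle\delta\mathbf x\,\delta\mathbf x^\top\rangle$ and $\Gamma_T=\langle\delta\mathbf y\,\delta\mathbf y^\top\rangle$.

**Theorem 1.** *For every such network, as $n\to\infty$,*

$$
\mathcal I=-\tfrac12\log_2\det\big[1-\Gamma_R^{-1}C^{RT}\Gamma_T^{-1}C^{TR}\big]+o(1),\tag{3}
$$

*and both sides have a finite limit. The MI is unchanged if the cameras record complex fields instead of intensities.*

Equation (3) has the form known for Gaussian vectors [8], although speckle intensities are far from Gaussian. The reason is that the MI is carried entirely by the total fluxes $p_e$ in the leads. We find their exact distribution and show that it becomes Gaussian in entropy, as well as in law.

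The proof also gives the covariances. Assign a real weight $\phi_e$ to each lead. Extend it to the nodes by $n_v\phi_v=\sum_{e\in v}n_e\phi_e$, where for a link $\phi_e$ denotes the value at the node at the far end. To leading order,

$$
\mathrm{Var}\sum_{\rm leads}\phi_ep_e=\sum_vI_v^2\sum_{e\in v}n_e(\phi_e-\phi_v)^2,\tag{4}
$$

where $I_v$ is the flux per channel at node $v$ predicted by classical diffusion. This is the discrete form of the Langevin rule for long-range correlations [9,10], obtained here from the wave model.

Expanding the logarithm in Eq. (3) gives loops that cross the sample $2,4,6,\dots$ times. The first has the form of Eq. (1), with $\Gamma^{-1}$ in place of $\bar C$. Moreover, the exact matrices in Eq. (1) satisfy $\bar C\ge\Gamma^{-1}$ in any medium (SI, Sec. VI). Thus Eq. (1) is never smaller than this first loop. The negative term of Eq. (2) is the first-order expansion of $\Gamma_T^{-1}$.

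We now specialize to a slab. The nodes form a hypercubic lattice of spacing $\ell$, with $b-1$ layers, thickness $L=b\ell$, and periodic transverse width $W$. Every link has $n$ channels, so $n$ plays the role of $(k\ell)^{d-1}$, with $k$ the wave number. The mean transmission is $1/b$, and $g=nb^{d-2}$.

Each surface node has $n$ outward channels, of which a fraction $\eta\in(0,1)$ reaches the camera. A unit flux enters each front node through its undetected channels. Hence

$$
N=\eta n(W/\ell)^{d-1},\qquad u=\eta gb .
$$

In the limit $n\to\infty$, translation invariance turns Eq. (3) into

$$
\mathcal I=-\tfrac12\sum_{\mathbf q}\log_2\big[1-\rho^2(\mathbf q)\big],\qquad \rho^2=\frac{(S^{RT})^2}{S^{RR}S^{TT}},\tag{5}
$$

where $\mathbf q$ is the transverse wave vector. The flux spectra $S$ are given in closed form in Eq. (S14).

**Theorem 2.** *For every thickness $b\ge2$ and every width, the limit $\mathcal I$ in Eq. (5) is such that $\mathcal I/\eta$ increases strictly with $\eta$. The MI per pixel therefore has no maximum at an intermediate pixel density.*

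For thick slabs the lattice drops out. Write $\int_Q=\int d^{d-1}Q/(2\pi)^{d-1}$ and $\epsilon=(1-\eta)/\eta$. With $Q=|\mathbf q|L$, define

$$
\begin{aligned}
A&=\frac{\coth Q}{Q}-\frac1{\sinh^2Q},\qquad A_R=A+2(Q\coth Q-1),\\
B&=\frac{(Q^2+1)\sinh Q-Q\cosh Q}{Q\sinh^2Q}.
\end{aligned}\tag{6}
$$

**Theorem 3.** *Take $n\to\infty$ and then $W\to\infty$. As $b\to\infty$,*

$$
\frac{\mathcal I}{W^{d-1}}\simeq-\frac1{2L^{d-1}}\int_Q\log_2\left[1-\frac{B^2}{(A_R+b\epsilon)(A+\epsilon/b)}\right].\tag{7}
$$

*The ratio of the two sides tends to one, uniformly in $\eta$ provided $b\epsilon$ stays bounded away from zero. In the same limit $C^{RT}(0)\simeq-c_d/(gb)$, with $c_d=\int_QB$.*

The functions $A$ and $B$ are the known long-range spectra of a continuous diffusive slab, in transmission [10] and across the sample [1]. The network thus reproduces the correlations on which Eq. (2) was built.

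Consider first $b\epsilon\gg1$, so that the undetected fraction is much larger than $\ell/L$. With $\tau=u/g=\eta b$, Eq. (7) becomes

$$
\frac{\mathcal I}{N\mathcal I_1}\simeq\frac{g}{(1-\eta)\,c_d^2}\int_Q\frac{\tau B^2}{1-\eta+\tau A}.\tag{8}
$$

For $\eta\ll1$, the first two terms of the expansion in $\tau$ give Eq. (2). The full expression rises to a plateau proportional to $\int_QB^2/A$. By the Cauchy–Schwarz inequality, this plateau is at least four times the maximum $(\int_QB^2)^2/(4\int_QAB^2)$ of the truncated series.

The factor $1/(1-\eta)$ in Eq. (8) signals a second regime. Flux conservation makes the long-range reflection correlation negative [11], and that correlation was neglected in Eq. (2). As $\eta\to1$ it cancels almost all the speckle noise in the locally summed reflected flux. What remains is as small as the fluctuation of the transmitted flux, and is strongly correlated with it.

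At fixed $\nu=b\epsilon$, Eq. (7) gives $\mathcal I\simeq(W/L)^{d-1}J_d(\nu)$, with

$$
J_d(\nu)=\frac12\int_Q\log_2\frac{A\,(A_R+\nu)}{\big(\coth Q-1/Q\big)^2+1-Q^2/\sinh^2Q+\nu A}.\tag{9}
$$

The enhancement over a single pair of pixels is then

$$
\boxed{\ \frac{\mathcal I}{N\mathcal I_1}\simeq\frac{2\ln2\;J_d(\nu)}{c_d^2}\;g\,\frac L\ell\ }\tag{10}
$$

This exceeds the optimum of Ref. [4] by a factor of order $L/\ell$ per pixel, and of order $(L/\ell)^2$ per unit area.

As $\nu\to0$, $J_d$ increases to a finite constant that depends on neither the wavelength nor the mean free path:

$$
J_2(0)\approx0.62\ \text{bit},\qquad J_3(0)\approx0.17\ \text{bit}.\tag{11}
$$

In this regime $\rho^2$ tends to one at long wavelengths, so no finite number of loops is sufficient. The Gaussian limit also specifies how to use the information. The best estimate of a Fourier component of the transmitted flux fluctuation is $S^{RT}/S^{RR}$ times the reflected one. It accounts for a fraction $\rho^2$ of the variance, which is 48% at $Q=1$ when $\nu\to0$.

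Three remarks delimit these results.

First, the theorems concern the network model, with the many-channel limit taken first. Suppose that in a continuous slab the coarse-grained fluxes become jointly Gaussian with the same spectra. Then Eq. (7) is a lower bound for that slab, by data processing and lower semicontinuity of the MI. We do not prove this hypothesis for the Helmholtz equation.

Second, Eq. (10) requires noiseless pixels that measure outgoing flux, a lossless medium, and an uncollected fraction of order $\ell/L$.

Third, the simulations in the main text of Ref. [4] show a maximum for five detectors. There, reducing $a$ also shrinks the field of view. Our conclusion concerns arrays much wider than $L$, for which Eq. (2) was derived, and does not conflict with those data.

In summary, the MI between reflected and transmitted speckle in a many-channel network is a determinant of pairwise correlators. In a slab the information per pixel always grows with the pixel density. With nearly complete collection, each surface patch of size $L$ carries a finite fraction of a bit about the hidden side, however opaque the slab is.

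---

# Supplementary Information

Below, $c$ and $C$ are positive constants that may depend on the network but not on $n$. In Sec. V they depend only on $d$.

## I. Exact distribution of the fluxes

Let $\psi_e$ and $\chi_e$ be the outgoing and incoming amplitude vectors at port $e$. Let $\psi_v,\chi_v$ collect the ports of a node, and $\psi,\chi$ those of the whole network. The wave equation is

$$
\psi=U\chi,\qquad\chi=\Sigma\psi+\psi^{\rm in},\qquad U=\textstyle\bigoplus_vU_v .
$$

The symmetric matrix $\Sigma$ exchanges corresponding channels at the two ends of each link and annihilates lead channels. The function $\det(1-U\Sigma)$ is analytic in $U$. It is not identically zero, since $\det(1-e^{i\varphi}U\Sigma)$ is a polynomial in $e^{i\varphi}$ with constant term 1. The solution is therefore almost surely unique.

**Reduction to fluxes.** Let $V$ be a unitary matrix acting on the channels of one dark lead at node $v$. The map $U_v\to VU_vV^\top$ preserves the COE. It rotates $\psi_e$ in that lead and changes no other amplitude. The directions $\psi_e/|\psi_e|$ in the dark leads are therefore uniform, mutually independent, and independent of all fluxes $p_e=|\psi_e|^2$. It follows that

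$$
\mathcal I(\mathbf x;\mathbf y)=\mathcal I(\mathbf X;\mathbf Y),\tag{S1}
$$

where $\mathbf X,\mathbf Y$ list the fluxes in the leads of the two cameras. The same holds if complex fields are recorded.

**Variables.** Define

$$
P_v=|\psi_v|^2=|\chi_v|^2,\qquad f_e=\frac{p_e}{P_v},\qquad f_e^{\rm in}=\frac{|\chi_e|^2}{P_v},\qquad \gamma_e=\frac{\chi_e^\top\psi_e}{|\chi_e||\psi_e|},
$$

with $\gamma_e=0$ on dark leads. The overlap $\gamma_e$ is the same at both ends of a link. The overlap at a node is

$$
\gamma_v=\frac{\chi_v^\top\psi_v}{P_v}=\sum_{e\in v}\gamma_e\sqrt{f_ef_e^{\rm in}} .\tag{S2}
$$

Let $F_{v'v}$ be the sum of $f_e$ over the ports of $v$ that lead to $v'$. Flux conservation reads $(1-F)P=P^{\rm in}$, where $P^{\rm in}$ lists the incident fluxes. Thus $z=(f,\gamma)$ determines all the fluxes. It ranges over a bounded product of simplices and disks.

**Density of the field.** For each realization, the delta function at the solution equals $|\det(1-U\Sigma)|^2\,\delta(\psi-U\chi)$. Averaging this identity, as in the Kac–Rice formula [12], gives the density of $\psi$ as

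$$
D_n\prod_v\varrho(\psi_v|\chi_v),\qquad D_n=\big\langle|\det(1-U\Sigma)|^2\ \big|\ U_v\chi_v=\psi_v\ \text{for all }v\big\rangle .
$$

Here $\varrho$ is the law of $U_v\chi_v$ at fixed $\chi_v$.

For a COE matrix of size $m$, $|U_{11}|^2$ has density $\frac{m-1}2(1-t)^{(m-3)/2}$ [13]. For a uniform unit vector the corresponding density is $(m-1)(1-t)^{m-2}$. Invariance fixes the rest of the first column, so

$$
\varrho\propto P_v^{1-n_v}\,\delta\big(|\psi_v|^2-|\chi_v|^2\big)\,(1-|\gamma_v|^2)^{-(n_v-1)/2}.
$$

The factor $D_n$ depends only on $z$. Indeed, it is invariant under $(\psi_e,\chi_e)\to(V\psi_e,V^*\chi_e)$ on any link or lead, because this rotation can be absorbed in the adjacent matrices $U_v$.

We now integrate out the other variables. Polar coordinates give a factor $p_e^{n_e-1}dp_e$ for each port. The overlap of uniform directions has density proportional to $(1-|\gamma_e|^2)^{n_e-2}$. On substituting $p_e=P_vf_e$, all powers of $P_v$ cancel. The integral of the delta functions over $P$ gives $1/\det(1-F)$. The exact density of $z$ is therefore

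$$
\mathcal P_n(z)\propto\frac{D_n(z)}{\det(1-F)}\prod_ef_e^{n_e-1}\ {\prod_e}'(1-|\gamma_e|^2)^{n_e-2}\prod_v(1-|\gamma_v|^2)^{-(n_v-1)/2}.\tag{S3}
$$

A prime means that each link and each lit lead is counted once.

This calculation applies where all $p_e>0$ and $|\gamma_e|<1$. That set has positive probability by the lemma below. Its complement is then a proper analytic subset of the ensemble, and has probability zero.

## II. Control of the determinant factor

Let $\theta_e=w_e/w_v$ for $e\in v$, and let $z_0$ be the point $f=\theta$, $\gamma=0$.

**Lemma.** *For large $n$, the functions $D_n$ are uniformly bounded and equicontinuous at $z_0$, and $D_n(z_0)\ge c$.*

**Conditional ensemble.** Call the first two channels of each port *special* and the others *bulk*. The number $h$ of special channels does not depend on $n$. By the invariance above, we may assume that $\psi$ and $\chi$ are supported on special channels.

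For a symmetric unitary matrix, $U_v\chi_v=\psi_v$ implies $U_v\psi_v^*=\chi_v^*$. These two relations fix $U_v$ on a two-dimensional subspace. By invariance, the conditional law on the complement is again a COE. Hence

$$
U_v=R_v(M_v\oplus U_v')R_v^\top,\qquad U_v'\in\mathrm{COE}(n_v-2).
$$

Here $M_v$ is a $2\times2$ unitary matrix and $R_v$ is a unitary matrix acting only on special channels. Both can be chosen continuous in $z$ near $z_0$. Therefore

$$
\det(1-U\Sigma)=\det\big[1-(M\oplus U')\tilde\Sigma\big],\qquad\tilde\Sigma=R^\top\Sigma R .\tag{S4}
$$

The matrix $\tilde\Sigma$ is the direct sum of an $h\times h$ contraction and the unchanged bulk part of $\Sigma$.

**Minors of a COE matrix.** Let $U'\in\mathrm{COE}(m)$. Minors of different sizes are uncorrelated, because $U'$ and $e^{i\varphi}U'$ have the same law.

The $j\times j$ minors of a symmetric matrix span an irreducible representation of $\mathrm U(m)$, whose Young diagram has $j$ rows of length two [14]. Its dimension is $\binom mj\binom{m+1}j/(j+1)$. By Schur's lemma, the covariance matrix of these minors is a multiple of a projector of that rank. Its trace is $\binom mj$, by unitarity. Consequently, for any coefficients $\lambda_{ST}$,

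$$
\Big\langle\Big|\sum_{|S|=|T|=j}\lambda_{ST}\det U'_{ST}\Big|^2\Big\rangle\le\frac{j+1}{\binom{m+1}{j}}\sum|\lambda_{ST}|^2 .\tag{S5}
$$

For independent nodes the covariance is a tensor product, so these bounds multiply.

**Upper bound.** Expand Eq. (S4) with the Cauchy–Binet identity

$$
\det(1-GH)=\sum_{|S|=|T|}(-1)^{|S|}\det G_{ST}\det H_{TS}.
$$

The coefficient of each product $\prod_v\det(U'_v)_{S_vT_v}$ is bounded by $C$, since it is a sum of boundedly many products of minors of contractions.

Let $\mathcal S$ be the bulk part of $S$, with $i_v$ channels at node $v$. The coefficient vanishes unless the bulk part of $T$ is the image of $\mathcal S$ under $\Sigma$ and $\mathcal S$ is *admissible*. By this we mean that:

- $\mathcal S$ contains no lead channel;
- the image of $\mathcal S$ has between $i_v-h$ and $i_v+h$ channels at each node $v$.

For each $\mathcal S$ there are at most $4^h$ choices of special channels. Let $m_v$ be the number of bulk channels at $v$. The size $j_v$ of the minor satisfies $j_v\le i_v+h$ and $\binom{n_v-2}{j_v}\ge\binom{m_v}{i_v}$. Equation (S5) then gives

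$$
D_n\le C\sum_{\mathcal S\ \rm admissible}\prod_v\frac{i_v+h+1}{\binom{m_v}{i_v}}=C\sum_{\mathbf i}\pi(\mathbf i)\prod_v(i_v+h+1).\tag{S6}
$$

Here $\pi(\mathbf i)$ is the probability that independent, uniformly chosen subsets of sizes $i_v$ form an admissible set.

Choose $\vartheta>0$ such that every port holds a fraction at least $2\vartheta$ of the bulk channels of its node. Take a shortest path $v_0,\dots,v_r$ from a node where $i_v=i_{\max}$ to a node with a lead. Call $v_j$ *typical* if at least $\vartheta i_{v_j}$ of its chosen channels lie in the next link of the path, or in the lead when $j=r$.

If $\mathcal S$ is admissible and $v_0,\dots,v_{j-1}$ are typical, then $i_{v_j}\ge\vartheta^ji_{\max}-jh$. The last node cannot be typical when $i_{v_r}>0$. For large $i_{\max}$, admissibility therefore requires an atypical node on the path with $i_v\ge c\,i_{\max}$.

By Hoeffding's inequality for sampling without replacement [15], a given node is atypical with probability at most $e^{-2\vartheta^2i_v}$. Thus $\pi(\mathbf i)\le Ce^{-ci_{\max}}$, and Eq. (S6) gives $D_n\le C$.

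**Equicontinuity.** This bound holds for all unitary $M_v$ and $R_v$ of the stated form. By Eq. (S4), $D_n$ is a polynomial in their entries and conjugates, of degree bounded independently of $n$. A bounded family in a finite-dimensional space of continuous functions on a compact group is equicontinuous.

**Lower bound.** Average over the phases of the $U'_v$ and apply Jensen's inequality. This gives $D_n\ge|\det(1-U^0\Sigma)|^2$, where $U^0_v=R_v(M_v\oplus0)R_v^\top$. At $\gamma=0$,

$$
U_v^0=(\psi_v\chi_v^\dagger+\chi_v^*\psi_v^\top)/P_v .
$$

Regard the node vectors as vectors of the whole network. Then

$$
\chi_v^\dagger\Sigma\psi_{v'}=F_{vv'}P_{v'},\qquad\psi_v^\top\Sigma\chi_{v'}^*=F_{v'v}P_v,
$$

while $\psi_v^\top\Sigma\psi_{v'}$ and $\chi_v^\dagger\Sigma\chi_{v'}^*$ vanish. Hence $\det(1-U^0\Sigma)=\det(1-F)^2$, and $D_n(z_0)\ge\det(1-F)^4>0$. ∎

## III. Proof of the determinant formula

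Write Eq. (S3) as $\mathcal P_n\propto D_nG\,e^{n\Psi}$, where

$$
\Psi=\sum_ew_e\ln\frac{f_e}{\theta_e}+{\sum_e}'w_e\ln(1-|\gamma_e|^2)-\frac12\sum_vw_v\ln(1-|\gamma_v|^2),
$$

$$
G=\frac{\prod_v(1-|\gamma_v|^2)^{1/2}}{\det(1-F)\,\prod_ef_e\,\prod'_e(1-|\gamma_e|^2)^2}.
$$

**The maximum is unique.** Since $\sum_{e\in v}f_e^{\rm in}=1$, Eq. (S2) and the Cauchy–Schwarz inequality give

$$
1-|\gamma_v|^2\ge Z_v\equiv\sum_{e\in v}f_e(1-|\gamma_e|^2).
$$

Put $\tilde f_e=f_e(1-|\gamma_e|^2)/Z_v$, which sums to one at each node. Each link contributes two ports, so

$$
2\Psi\le\sum_ew_e\ln\frac{f_e}{\theta_e}+\sum_ew_e\ln\frac{\tilde f_e}{\theta_e}+\sum_{\rm lit}w_e\ln(1-|\gamma_e|^2).\tag{S7}
$$

The first two sums are negative multiples of relative entropies, node by node. Hence $\Psi\le0$. Equality requires $f=\tilde f=\theta$, and $\gamma_e=0$ on lit leads. The condition $f=\tilde f$ makes $|\gamma_e|$ equal on all ports of a node. By connectivity, equality holds only at $z_0$.

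**The maximum is nondegenerate.** At $z_0$ the Hessian has no terms mixing $f$ and $\gamma$, because $\Psi$ is even in $\gamma$. The quadratic part in $f$ is $-\frac12\sum w_e(\delta f_e/\theta_e)^2$. The quadratic part in $\gamma$ is

$$
-\frac12\sum_{\rm lit}w_e|\gamma_e|^2-\frac12\sum_vw_v\Big[\sum_{e\in v}\theta_e|\gamma_e|^2-|\gamma_v|^2\Big].
$$

Each bracket is nonnegative. It vanishes only if $\gamma_e\sqrt{\theta_e}$ is proportional to $\sqrt{f_e^{\rm in}}$ on the ports of that node. Now $f_e^{\rm in}>0$ on links and lit leads. If the whole form vanishes, $\gamma=0$ therefore spreads from a lit lead to the entire network. The Hessian is negative definite.

**Boundary estimates.** Let $\Xi=\prod_ef_e\tilde f_e\prod_{\rm lit}(1-|\gamma_e|^2)$. Equation (S7) gives $1/\Xi\le Ce^{-C\Psi}$. For two ports of the same node,

$$
1-|\gamma_e|^2\ge\tilde f_ef_{e'}(1-|\gamma_{e'}|^2).
$$

Iterating along a path from a lit lead gives $1-|\gamma_e|^2\ge\Xi$ for every port. Thus $\Psi\to-\infty$ at the boundary of the domain. Together with the two preceding steps, this yields

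$$
\Psi(z)\le-c|z-z_0|^2\quad\text{everywhere}.\tag{S8}
$$

By the matrix-tree theorem, $\det(1-F)$ is a sum, over spanning forests rooted at the leads, of products of distinct $f_e$. Hence $\det(1-F)\ge\Xi$. Cramer's rule gives $P_v\le C/\Xi$, and a path from a lit lead gives $P_v\ge c\,\Xi$.

The map $f\mapsto p$ is a diffeomorphism onto the positive part of the affine space defined by flux conservation. Its inverse is $f_e=p_e/P_v$. Let $\bar p$ be the image of $\theta$. The bounds just obtained give

$$
G\le Ce^{-C\Psi},\qquad\Big|\frac{\partial f}{\partial p}\Big|\le Ce^{-C\Psi},\qquad|p-\bar p|\le Ce^{-C\Psi}|f-\theta| .\tag{S9}
$$

**Local limit theorem.** Let $q_n$ be the density of $\xi=\sqrt n\,(p-\bar p)$ on its linear space. We integrate $\mathcal P_n$ over $\gamma$ and apply Laplace's method. By the lemma, $D_n/D_n(z_0)$ is bounded and tends to one on the scale $|z-z_0|\sim n^{-1/2}$. By Eq. (S9), every other prefactor only replaces $n$ by $n-C$ in the exponent.

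Equation (S8) then justifies dominated convergence. It shows that $q_n$ converges pointwise to a centered Gaussian density, and that for every $m$ and all large $n$,

$$
q_n(\xi)\le C_m(1+|\xi|)^{-m}.\tag{S10}
$$

The same two properties hold for every linear marginal of full rank. They imply convergence of second moments. They also imply convergence of differential entropies, since $|q\ln q|\le C\sqrt q$ for bounded $q$.

**Covariance.** Let $\phi$ be extended to the nodes as in the main text. Flux conservation and $\sum_{e\in v}\theta_e(\phi_e-\phi_v)=0$ give the exact identity

$$
\sum_{\rm leads}\phi_ep_e-\sum_v\phi_vP_v^{\rm in}=\sum_vP_v\sum_{e\in v}(\phi_e-\phi_v)(f_e-\theta_e).\tag{S11}
$$

In the Gaussian limit the nodes fluctuate independently, with

$$
\langle\delta f_e\delta f_{e'}\rangle=(\theta_e\delta_{ee'}-\theta_e\theta_{e'})/n_v .
$$

This proves Eq. (4), with $I_v=\bar P_v/n_v$ and $\bar P$ the value of $P$ at $f=\theta$.

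The variance in Eq. (4) vanishes only if $\phi$ is constant. A combination of camera fluxes has $\phi=0$ on the lit leads. The limiting covariance of $(\mathbf X,\mathbf Y)$ is therefore nonsingular.

**Conclusion.** The MI in Eq. (S1) is a combination of three differential entropies and is invariant under rescaling. It therefore converges to the MI of the limiting Gaussian vectors. That is the limit of the determinant in Eq. (3), written for $\mathbf X$ and $\mathbf Y$ [8].

Finally, the pixels within a lead are exchangeable. So $\Gamma_R$ and $\Gamma_T$ preserve the subspaces of vectors that are constant on each lead, and $C^{RT}$ acts only between these subspaces. The determinants for pixels and for fluxes are thus equal at every $n$. This proves Theorem 1. ∎

## IV. Spectra of the slab and absence of an optimal spacing

In layer $j$, the classical flux per channel is $I_j=(1-j/b)/n$. For a transverse wave vector $\mathbf q$, define $\kappa\ge0$ by

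$$
4\sinh^2(\kappa/2)=\omega\equiv\sum_i4\sin^2(q_i\ell/2).
$$

We define $S^{RR},S^{TT},S^{RT}$ as the limits of $n$ times the covariances of the unitary Fourier transforms of $\mathbf X/\eta$ and $\mathbf Y/\eta$. The harmonic extensions of these two Fourier modes have the depth profiles

$$
\phi^R_j=\frac{\sinh\kappa(b-j)}{\sinh\kappa b},\qquad\phi^T_j=\frac{\sinh\kappa j}{\sinh\kappa b},
$$

with the linear limits understood at $\kappa=0$.

Set $\alpha=(1-1/b)^2$ and $\beta=1/b^2$. At a front node the weight is $1/\eta$ on detected channels and zero on the others. Its contribution to Eq. (4) contains

$$
\eta(1/\eta-\phi_1^R)^2+(1-\eta)(\phi^R_1)^2=(1-\phi_1^R)^2+\epsilon .
$$

Partial detection therefore adds $\alpha\epsilon$ to $S^{RR}$. Likewise it adds $\beta\epsilon$ to $S^{TT}$, and nothing to $S^{RT}$.

For two profiles $\phi,\phi'$, the rest of Eq. (4) is the positive semidefinite form

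$$
\sum_{j=1}^{b-1}\Big(1-\frac jb\Big)^2\Big[\sum_\pm(\phi_{j\pm1}-\phi_j)(\phi'_{j\pm1}-\phi'_j)+2\omega\phi_j\phi_j'\Big].\tag{S12}
$$

Each profile satisfies $\phi_{j+1}+\phi_{j-1}-2\phi_j=\omega\phi_j$. The bracket is therefore the second difference of $H_j=\phi_j\phi'_j$. Summing by parts twice turns Eq. (S12) into

$$
\frac2{b^2}\sum_{j=1}^{b-1}H_j+\alpha H_0-H_1+\beta H_b .\tag{S13}
$$

With $\sigma=2b^{-2}\sum_{j=1}^{b-1}(\phi_j^R)^2$, we obtain

$$
\begin{aligned}
S^{RR}&=r+\alpha/\eta,& r&=\sigma-(\phi_1^R)^2,\\
S^{TT}&=s+\beta/\eta,& s&=\sigma-(\phi_1^T)^2,\\
S^{RT}&=\frac2{b^2}\sum_{j=1}^{b-1}\phi_j^R\phi_j^T-\phi_1^R\phi_1^T .
\end{aligned}\tag{S14}
$$

To prove Theorem 2, note that $\phi_j^R\le\phi_1^R\le1-1/b$ and $\phi_1^T\le1/b$, by monotonicity and convexity of $\sinh$. Hence $\sigma\le(\phi_1^R)^2/2$. This gives $-\alpha\le r<0$ and $s\ge-\beta$, so that $rs\le\alpha\beta$.

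Put $t=1/\eta>1$. Then

$$
\frac{\rho^2}{\eta}=\frac{(S^{RT})^2}{\alpha\beta\,t+\alpha s+\beta r+rs/t}.
$$

The denominator has derivative $\alpha\beta-rs/t^2>0$. Thus $\rho^2/\eta$ increases with $\eta$. So does $\rho^2$, and with it the ratio $-\ln(1-\rho^2)/\rho^2$.

Each term of Eq. (5), divided by $\eta$, is proportional to the product of $\rho^2/\eta$ and this ratio. It therefore increases, strictly when $S^{RT}\neq0$. This is the case at $\mathbf q=0$, where $S^{RT}$ is minus the form (S12) evaluated at $\phi=\phi'=\phi^T$. ∎

## V. Thick-slab limit

At fixed $b$ and $\eta<1$, the summand of Eq. (5) is continuous. As $W\to\infty$, the sum therefore becomes an integral over the Brillouin zone.

Let $K=\kappa b$. On that zone $\kappa\le C$ and $cQ\le K\le Q$. Also $K\to Q$ as $b\to\infty$ at fixed $Q$. The sums in Eq. (S14) are Riemann sums, and

$$
b\sigma\to2\int_0^1\frac{\sinh^2Qt}{\sinh^2Q}\,dt=A,
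$$

$$
bS^{RT}\to2\int_0^1\frac{\sinh Qt\,\sinh Q(1-t)}{\sinh^2Q}\,dt-\frac Q{\sinh Q}=-B .
$$

From $\phi_1^R=\cosh\kappa-\sinh\kappa\coth K$ we find $b[\alpha-(\phi_1^R)^2]\to2(Q\coth Q-1)$. Similarly $b[\beta-(\phi_1^T)^2]\to0$. Hence

$$
bS^{RR}=A_R+\alpha b\epsilon+o(1),\qquad bS^{TT}=A+\epsilon/b+o(1),
$$

with errors independent of $\eta$.

To exchange the limit and the integral, we use

$$
(1-j/b)e^{-\kappa j}\le\phi_j^R\le e^{-\kappa j},\qquad\phi_1^T\le C(1+K)e^{-K}/b .
$$

These give $b\sigma\ge c/(1+K)$ and $b|S^{RT}|\le C(1+K)e^{-K}$.

Positivity of the form (S12) gives $(S^{RT})^2\le(S^{RR}-\alpha\epsilon)S^{TT}$. Also $S^{TT}\ge\sigma+\beta\epsilon$. Therefore

$$
-\ln(1-\rho^2)\le\frac{\rho^2}{1-\rho^2}\le\frac{(S^{RT})^2}{\alpha\epsilon\,S^{TT}}\le\frac{C(1+K)^3e^{-2K}}{b\epsilon\,(1+\epsilon/b)} .\tag{S15}
$$

The integrand of Eq. (7) obeys the same bound with $Q$ in place of $K$, by passing to the limit.

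Take any sequence with $b\to\infty$ and $b\epsilon$ bounded away from zero. Pass to a subsequence along which $b\epsilon$ and $\epsilon/b$ have finite or infinite limits. Multiply both sides of Eq. (7) by $L^{d-1}b\epsilon(1+\epsilon/b)$. By Eq. (S15) and dominated convergence, they tend to the same positive number. This proves Eq. (7) with the stated uniformity, and also Eq. (8).

The mean values of $\mathbf X/\eta$ and $\mathbf Y/\eta$ tend to $1-1/b$ and $1/b$ per node. Integrating $S^{RT}/n$ over the zone and dividing by these means gives $C^{RT}(0)\simeq-c_d/(nb^{d-1})=-c_d/(gb)$. This completes the proof of Theorem 3. ∎

Equation (9) follows from the identity

$$
AA_R-B^2=\Big(\coth Q-\frac1Q\Big)^2+1-\frac{Q^2}{\sinh^2Q},
$$

which is checked by expanding and using $\coth^2Q=1+1/\sinh^2Q$. Equation (10) then follows from $N=\eta gb\,(W/L)^{d-1}$ and $\eta\to1$.

At $\nu=0$ we have $1-\rho^2\sim Q^2$ for small $Q$, and $\rho^2\sim2Q^2e^{-2Q}$ for large $Q$. Thus $J_d(0)$ is finite, and $J_d(\nu)\to J_d(0)$ by monotone convergence.

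The rounded values in Eq. (11) are obtained by subtracting $-2\ln\tanh Q$ from $-\ln(1-\rho^2)$. The subtracted function has zeroth and first moments $\pi^2/4$ and $7\zeta(3)/8$. For the smooth remainder, the trapezoidal rule with step $1/2$ gives approximately $0.22$ and $0.39$.

## VI. A lower bound on the trace formula in any medium

Reference [4] defines

$$
\bar C^{TT}_{jj'}=\langle v_jv_{j'}\rangle,\qquad v_j=\frac{\partial_{y_j}[y_j\partial_{y_j}p(\mathbf y)]}{p(\mathbf y)},
$$

where $p(\mathbf y)$ is the density of the transmitted image. Assume, as there, that boundary terms vanish. Two integrations by parts then give $\langle v_j\,\delta y_m\rangle=\delta_{jm}\langle y_j\rangle=\delta_{jm}$.

As in the Cramér–Rao inequality, the second-moment matrix of $\mathbf v-\Gamma_T^{-1}\delta\mathbf y$ is positive semidefinite. It equals $\bar C^{TT}-\Gamma_T^{-1}$. The same argument applies in reflection. The trace in Eq. (1) is monotone in each of its two positive matrices, so

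$$
\mathrm{Tr}\big[C^{RT}\bar C^{TT}C^{TR}\bar C^{RR}\big]\ge\mathrm{Tr}\big[C^{RT}\Gamma_T^{-1}C^{TR}\Gamma_R^{-1}\big].
$$

This bound does not use the network model. Under the approximations leading to Eq. (2), its right-hand side gives Eq. (8) with $\eta\ll1$. It increases with the pixel density and rises above the maximum of Eq. (2). That maximum is therefore not a property of the trace formula itself.
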